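# Infinite Series of Local Polariton States Bound by a Single Impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the static field around one impurity in a polar crystal can bind infinitely many local polaritons. In an isotropic host, every nonzero $r^{-3}$ strain potential does so, whatever its sign and strength, and we find the exact law by which the levels accumulate. The $r^{-2}$ field of a charged impurity produces an infinite series even in anisotropic lattices. For an open class of hexagonal lattices we obtain the exact asymptotics of the critical coupling. It vanishes as $1/\ln(c/v)$, where $c/v$ is the ratio of the light and phonon velocities, although it is positive if retardation is neglected from the outset.

---

In three dimensions a defect must usually exceed a critical strength before it splits a local state off a band. Deych and Lisyansky [1] found an exception in the polariton gap, where photon–atom bound states had also been predicted [2]. In their scalar isotropic model the lower polariton branch has its maximum on a sphere, and an arbitrarily small mass defect of the proper sign binds one state. Podolsky, Deych and Lisyansky [3] included vector fields and altered bonds, obtaining finitely many states in part of the plane of defect parameters. Podolsky [4] then showed that weak anisotropy restores a threshold. Later work applied these states to the optics of mixed crystals [5].

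In Refs. [1,3,4] the defect occupies a few sites. A real impurity also strains the lattice and, if charged, polarizes it. These static fields decay as powers of the distance and shift the local optical frequencies [6]. In this Letter we show that they remove the restrictions on the number of states and on the sign of the defect. For a charged impurity they also allow the threshold to vanish, as $c/v\to\infty$, in lattices that are far from isotropic. The main results are Eqs. (9), (17) and (22).

Several of the ideas used have a history. A spherical extremum underlies the bound states of two rotons [7] and the trapped modes of elastic plates have a similar origin [8]. For scalar operators with such an extremum, an attractive potential has infinitely many eigenvalues, which at weak coupling are governed by an operator on the sphere [9,10]. That operator was analyzed for power-law potentials by Birman and Yafaev [11], and gap eigenvalues due to such potentials were counted by Raikov [12]. The inverse-square criterion for an infinite series, and the absence of a critical dipole in two dimensions, are also known [13]. Here we need these tools for a matrix potential with zero angular mean, acting inside a gap at arbitrary coupling.

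Let the polarization $\mathbf P(\mathbf x)\in\mathbb C^3$ be defined on a Bravais lattice with unit cell volume. As in Refs. [1,3,4], all wave vectors lie in the first Brillouin zone. Put $\mathbf n=\mathbf k/k$ and $\Pi=1-\mathbf{nn}$. The pure crystal obeys

$$
[\omega^2-L(\mathbf k)]\mathbf P=-\frac{d^2}{4\pi}\mathbf E,\qquad \mathbf E_\parallel=-4\pi\mathbf P_\parallel,\qquad (c^2k^2-\omega^2)\mathbf E_\perp=4\pi\omega^2\mathbf P_\perp . \tag{1}
$$

The dynamical matrix $L$ is positive, smooth and periodic, with $L(-\mathbf k)=\overline{L(\mathbf k)}$. Introduce the transverse vector $\mathbf y=d(\mathbf E+4\pi\mathbf P)/(4\pi ck)$. Then $\omega^2$ is an eigenvalue of the Hermitian $5\times5$ matrix

$$
H_0(\mathbf k)=\begin{pmatrix}L+d^2&-cdk\\-cdk\,\Pi&c^2k^2\end{pmatrix}, \tag{2}
$$

whose quadratic form is $\mathbf P^\dagger L\mathbf P+|d\mathbf P-ck\mathbf y|^2$. We assume negative dispersion and a longitudinal–transverse splitting larger than the bandwidth:

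$$
\omega_2^2-d^2\le L(\mathbf k)\le\omega_0^2-\mu k^2,\qquad \mu>0,\quad \omega_2>\omega_0 . \tag{3}
$$

Here $\omega_0^2$ is the largest eigenvalue of $L(0)$. Let $\lambda_1\le\dots\le\lambda_5$ be the eigenvalues of $H_0(\mathbf k)$. The minimax principle, applied to the subspaces $\mathbf y=0$ and $d\mathbf P=ck\mathbf y$, gives

$$
\lambda_3\ge\omega_2^2,\qquad \lambda_2\le\frac{\max_{\mathbf e\perp\mathbf k,\,|\mathbf e|=1}\mathbf e^\dagger L\mathbf e}{1+d^2/c^2k^2}. \tag{4}
$$

There is therefore a gap, with lower edge $\omega_1^2=\max\lambda_2<\omega_0^2$. We denote by $Q_-$ and $Q_+$ the projectors on the branches below and above it.

The crystal with an impurity is described by

$$
H=H_0+U+U'+K,\qquad U(\mathbf x)=g\,\Phi(\mathbf x)\quad(\mathbf x\ne0). \tag{5}
$$

The on-site matrices $U$ and $U'$ act on $\mathbf P$. The matrix $\Phi$ is real, symmetric, smooth and homogeneous of degree $-\nu$, while $U'=o(|\mathbf x|^{-\nu})$. The core $K$ is any Hermitian operator of finite rank. It covers arbitrary changes of masses and bonds at finitely many sites, since rescaling $\mathbf P$ at those sites changes $H$ by finite rank. The point defect of the earlier theory corresponds to $U=U'=0$.

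Two exponents are of interest. A neutral impurity causes static displacements of degree $-2$, and $\Phi$ is linear in their gradients. Hence $\nu=3$, and the divergence theorem applied to a spherical layer shows that $\Phi$ has zero angular mean. For a charged impurity in a crystal without inversion, $\Phi$ is linear in the Coulomb field and the accompanying piezoelectric strain. Then $\nu=2$ and $\Phi$ is odd.

Fix $\lambda_*\in(\omega_0^2,\omega_2^2)$, and let $N(\delta)$ count the eigenvalues of $H$ in $(\omega_1^2+\delta,\lambda_*)$ with multiplicity. Since $H-H_0$ is compact, these are isolated eigenvalues with normalizable fields. All but finitely many carry a transverse electromagnetic field, because $H_0\ge\omega_2^2$ on the subspace $\mathbf y=0$.

We first eliminate the upper branches and the core. Let $w=\max(1,|\mathbf x|)^{-\nu/2}$, acting on $\mathbf P$. Let $n(\delta;V)$ count the eigenvalues of $Q_-(H_0+V)Q_-$ above $\omega_1^2+\delta$. For every $\epsilon>0$,

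$$
n(\delta;U-\epsilon w^2)-O(1)\le N(\delta)\le n(\delta;U+\epsilon w^2)+O(1), \tag{6}
$$

where the $O(1)$ terms do not depend on $\delta$.

To prove this, note that a perturbation of finite rank changes $N$ by at most its rank. We may thus drop $K$ and assume $|U'|\le\epsilon w^2/2$. For $\psi_\pm=Q_\pm\psi$,

$$
2|\langle\psi_+,(U+U')\psi_-\rangle|\le\tfrac12\epsilon\|w\psi_-\|^2+\mathrm{const}\,\|w\psi_+\|^2 .
$$

Consequently $H^-\le H\le H^+$, where

$$
H^\pm=H_0+Q_-(U\pm\epsilon w^2)Q_-\pm\mathrm{const}\;Q_+w^2Q_+ .
$$

Along the straight paths from $H^-$ to $H$ and from $H$ to $H^+$, the perturbation is compact and nonnegative. Gap eigenvalues therefore move upward, and only finitely many cross $\lambda_*$ [14]. The $Q_+$ blocks of $H^\pm$ have finitely many eigenvalues below $\lambda_*$, and the $Q_-$ blocks have finitely many above it. This proves Eq. (6).

We shall also use Poisson summation. If $V$ is smooth, and homogeneous of degree $-\nu$ at large distances, its Fourier transform is smooth for $\mathbf q\neq0$ and decays rapidly with all derivatives. Away from the nonzero reciprocal lattice vectors, therefore,

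$$
\sum_{\mathbf x}e^{-i\mathbf q\cdot\mathbf x}V(\mathbf x)=\int e^{-i\mathbf q\cdot\mathbf x}V(\mathbf x)\,d^3x+\text{a smooth function of }\mathbf q . \tag{7}
$$

Changing $V$ in a bounded region affects only the smooth term.

Consider now a neutral impurity in an isotropic host. By this we mean that the edge is attained only on a sphere $k=k_m$ inside the zone, near which $L=\omega_T^2(k)\Pi+\omega_L^2(k)\mathbf{nn}$, and that the doubly degenerate lower branch has the form

$$
\lambda(k)=\omega_1^2-\beta(k-k_m)^2+\dots,\qquad\beta>0 .
$$

This is the setting of Refs. [1,3]. Let $Z(k)=|\mathbf P|^2$ for a normalized mode of this branch, and write $Z=Z(k_m)$. For $\mathbf b\perp\mathbf n$ define the $2\times2$ matrix

$$
X(\mathbf n,\mathbf b)=\int_{-\infty}^{\infty}\Pi\,\Phi(\mathbf b+s\mathbf n)\,\Pi\,ds . \tag{8}
$$

Our first result is the following. *For every $g\neq0$, every $\Phi\not\equiv0$ of degree $-3$ with zero angular mean, and every core, there are infinitely many local states. They obey*

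$$
\lim_{\delta\to0}\sqrt\delta\,N(\delta)=C=\frac{|g|Zk_m^2}{32\pi^2\sqrt\beta}\int d\mathbf n\oint_{|\mathbf b|=1}d\mathbf b\;\mathrm{tr}\,|X(\mathbf n,\mathbf b)|>0 . \tag{9}
$$

*Equivalently, the $j$th level satisfies $\omega_{(j)}^2-\omega_1^2\sim C^2/j^2$.*

For the proof, let $n_+(t;A)$ count the eigenvalues of $A$ above $t$. Put $V=U\pm\epsilon w^2$ and $M=V/w^2$. The Birman–Schwinger principle gives

$$
n(\delta;V)=n_+(1;SMS^\dagger),\qquad S=(\omega_1^2+\delta-H_0)^{-1/2}Q_-w .
$$

In a thin layer around the sphere, a lower polariton state is a function of $k$ whose values are tangent vector fields on the unit sphere. In this representation

$$
(Sf)(k)=\frac{\Gamma(k)f}{\sqrt{\omega_1^2+\delta-\lambda(k)}},\qquad(\Gamma(k)f)(\mathbf n)=k\sqrt{Z(k)}\;\Pi\,\widehat{wf}(k\mathbf n). \tag{10}
$$

For square-summable $f$, the transform $\widehat{wf}$ belongs to the Sobolev space $H^{3/2}$. By the trace theorem [15], $\Gamma(k)$ is compact and Hölder continuous in norm with exponent $3/4$.

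Write $S=S_1+S_2$. Here $S_1$ vanishes outside the layer, and inside it is given by Eq. (10) with $\Gamma(k)$ replaced by $\Gamma=\Gamma(k_m)$. Then

$$
S_2^\dagger S_2\le\int\frac{[\Gamma(k)-\Gamma]^\dagger[\Gamma(k)-\Gamma]}{\omega_1^2-\lambda(k)}\,dk+\mathrm{const}\;w^2 .
$$

The integrand has norm $O(|k-k_m|^{-1/2})$, so the right side is a compact operator independent of $\delta$. By the Schwarz inequality, $SMS^\dagger$ lies between the two operators $S_1(M\pm\epsilon)S_1^\dagger\pm\mathrm{const}\,S_2S_2^\dagger$. The nonzero eigenvalues of $S_1MS_1^\dagger$ are those of $\alpha\Gamma M\Gamma^\dagger$, where

$$
\alpha=\int\frac{dk}{\omega_1^2+\delta-\lambda(k)}\sim\frac{\pi}{\sqrt{\beta\delta}} .
$$

Weyl's inequalities now give

$$
n_+\Big(\frac{1+\epsilon}{\alpha};\Gamma(M-\epsilon)\Gamma^\dagger\Big)-O(1)\le n(\delta;V)\le n_+\Big(\frac{1-\epsilon}{\alpha};\Gamma(M+\epsilon)\Gamma^\dagger\Big)+O(1). \tag{11}
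$$

No smallness of $g$ has been used.

By Eq. (7), the kernel of $\Gamma M\Gamma^\dagger$ is, up to a smooth term,

$$
\frac{Zk_m^2}{(2\pi)^3}\int e^{-ik_m(\mathbf n-\mathbf n')\cdot\mathbf x}\;\Pi(\mathbf n)V(\mathbf x)\Pi(\mathbf n')\,d^3x .
$$

It is smooth off the diagonal. Near the diagonal we integrate first along $\mathbf n+\mathbf n'$, a direction in which the phase is constant. As in Ref. [11], this exhibits a classical pseudodifferential operator of order $-2$. Its principal symbol is

$$
\Sigma(\mathbf n,\boldsymbol\xi)=\frac{Z}{2\pi}\Big[gX(\mathbf n,-\boldsymbol\xi/k_m)\pm\frac{2\epsilon k_m^2}{\xi^2}\Big].
$$

The Birman–Solomyak theorem [16] states that any self-adjoint operator of this type, acting in a vector bundle over a closed surface, satisfies

$$
\lim_{t\to0}t\,n_+(t)=\frac1{8\pi^2}\int d\mathbf n\oint_{|\boldsymbol\xi|=1}d\boldsymbol\xi\;\mathrm{tr}\,\Sigma_+ ,
$$

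where $\Sigma_+$ is the positive part of the symbol. We insert this into Eqs. (11) and (6), and let first $\delta$ and then $\epsilon$ tend to zero. The result is

$$
\lim_{\delta\to0}\sqrt\delta\,N(\delta)=\frac{Zk_m^2}{16\pi^2\sqrt\beta}\int d\mathbf n\oint d\mathbf b\;\mathrm{tr}\,(gX)_+ . \tag{12}
$$

Two observations complete the proof. First, an element of the cylinder $|\mathbf b|=1$ subtends the solid angle $d\mathbf b\,ds/(1+s^2)^{3/2}$. Thus $\oint X\,d\mathbf b$ is the angular integral of $\Pi\Phi\Pi$, which is zero. We may therefore replace $(gX)_+$ by $|gX|/2$ in Eq. (12), and the sign of $g$ drops out.

Second, suppose that $X\equiv0$. For any real unit vector $\mathbf e$, the function $\mathbf e\cdot\Phi\mathbf e$ then integrates to zero along every line in every plane $\mathbf x\cdot\mathbf e=\mathrm{const}\neq0$. It is integrable on such a plane, so it vanishes by the uniqueness theorem for the Radon transform. Hence $\Phi\equiv0$, contrary to assumption. This proves Eq. (9).

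For example, a center of dilatation has $\Phi=(1-3\hat{\mathbf x}\hat{\mathbf x})/|\mathbf x|^3$. For $|\mathbf b|=1$ we find $X=2\Pi-4\mathbf{bb}$, with eigenvalues $\pm2$. Reversing the misfit merely exchanges the two polarizations, and

$$
C=\frac{|g|Zk_m^2}{\sqrt\beta}\approx\frac{|g|\,d\,\omega_0}{2cv^2}. \tag{13}
$$

The last form holds for $\omega_T^2\approx\omega_0^2-v^2k^2$ and $c\gg v$. Thus even a heavy impurity binds an infinite series once it strains the lattice.

An anisotropic correction to $L$ of norm $\eta$ moves the edge and the eigenvalues by at most $\eta$. By Eq. (9), at least $[C+o(1)]/\sqrt{2\eta}$ local states survive as $\eta\to0$.

We now turn to charged impurities, $\nu=2$, for which an infinite series survives at finite anisotropy. Let $\mathbf k_*$ be an edge point inside the zone. Suppose that near it there is a smooth normalized eigenvector $u(\mathbf k)$ with eigenvalue $\omega_1^2-\mathbf q\cdot a\mathbf q+O(q^3)$, where $\mathbf q=\mathbf k-\mathbf k_*$. Let $\mathbf P_*$ be its polarization at $\mathbf k_*$, and define

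$$
F=\mathbf P_*^\dagger\Phi\mathbf P_*,\qquad\mathcal T[\chi]=\int\nabla\chi\cdot a\nabla\chi\,d^3x,\qquad\frac1{g_c}=\sup_\chi\frac{\int F\chi^2\,d^3x}{\mathcal T[\chi]} . \tag{14}
$$

The supremum is over real smooth functions of compact support. By Hardy's inequality and density, they may be taken to vanish near the origin. Since $F$ is odd, $-F$ gives the same $g_c$. We need two facts, both valid for any core.

(i) *If $|g|>g_c$ at some edge point, then $N(\delta)$ grows at least as a positive multiple of $\ln(1/\delta)$.*

(ii) *Suppose the edge is attained at finitely many interior points, each with a simple eigenvalue and $a>0$. If $|g|<g_c$ at all of them, then $N(\delta)$ is bounded.*

To prove (i), drop $K$ and choose a normalized $\chi$, vanishing near the origin, with $m=g\int F\chi^2-\mathcal T[\chi]>0$. Take $\psi_R(\mathbf k)=R^{3/2}\hat\chi(R\mathbf q)u(\mathbf k)$, cut off smoothly outside a fixed neighborhood of $\mathbf k_*$. Its polarization is

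$$
R^{-3/2}e^{i\mathbf k_*\cdot\mathbf x}\big[\chi(\mathbf x/R)\mathbf P_*+R^{-1}\boldsymbol\rho_R(\mathbf x/R)\big],
$$

where $\boldsymbol\rho_R$ is bounded and decays rapidly, uniformly in $R$. Put $A=R^2(H-\omega_1^2)$. Passing from Riemann sums to integrals, and using $\sum w^4<\infty$ for the remainder, we obtain

$$
\|\psi_R\|\to1,\qquad\langle\psi_R,A\psi_R\rangle\to m,\qquad\|A\psi_R\|=O(1).
$$

For a sufficiently large fixed $t$, the expectation of $(A-m/2)(A-t)$ is therefore negative. So $H-\omega_1^2$ has an eigenvalue between $m/(2R^2)$ and $t/R^2$ for every large $R$, which proves (i).

For (ii), put $V=U+\epsilon w^2$. By Eq. (6), it suffices to show that at $\delta=0$ the essential spectrum of $SMS^\dagger$ lies below 1. In small balls around the edge points $\mathbf k_j$, replace the Fourier multiplier in $S$ by $(\mathbf q\cdot a_j\mathbf q)^{-1/2}\mathbf P_j^\dagger$ on the top branch, and discard the rest. The error is a bounded multiplier times $w$, hence compact. The remaining blocks have kernels

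$$
\frac{\sum_{\mathbf x}e^{-i(\mathbf k_i+\mathbf q-\mathbf k_j-\mathbf q')\cdot\mathbf x}\,\mathbf P_i^\dagger V(\mathbf x)\mathbf P_j}{(2\pi)^3(\mathbf q\cdot a_i\mathbf q)^{1/2}(\mathbf q'\cdot a_j\mathbf q')^{1/2}} .
$$

The function $1/q$ is locally square integrable. Hence the blocks with $i\ne j$, and the smooth terms from Eq. (7), are Hilbert–Schmidt operators. What is left of each diagonal block is a restriction of the continuum operator associated with Eq. (14). Its norm is at most $|g|/g_c+O(\epsilon)<1$. The same calculation with $M=1$ shows that $S$ is bounded. This proves (ii).

We apply these facts to a lattice of class $6mm$, the point group of wurtzite, in which the upper transverse mode is polarized in the basal plane. Symmetry and time reversal give

$$
L(\mathbf k)=\omega_0^2-\Delta\,\hat{\mathbf z}\hat{\mathbf z}+i\gamma(\hat{\mathbf z}\mathbf k-\mathbf k\hat{\mathbf z})+L_2+L_3+L_4+\dots,\qquad\Delta>0 ,
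$$

where $L_j$ has degree $j$ in $\mathbf k$, and $L_3$ is imaginary and antisymmetric. For a unit vector $\mathbf e$ perpendicular to $\hat{\mathbf z}$ and $\mathbf k$,

$$
\mathbf e^\dagger L_2\mathbf e=-v_\perp^2k_\perp^2-v_\parallel^2k_z^2,\qquad\mathbf e^\dagger L_4\mathbf e\big|_{k_z=0}=k^4(h_0+h\cos6\varphi), \tag{15}
$$

with $\varphi$ the azimuth of $\mathbf k$. Besides Eq. (3) we require only $v_\parallel>v_\perp$. The anisotropy need not be small, and no parameter is tuned.

The far field of a charge and its coupling to $\mathbf P$ involve material tensors of rank at most four, which are axially symmetric in this class. Accordingly, $\Phi$ is taken covariant under all rotations about $\hat{\mathbf z}$ and all vertical reflections. Write $F_0(x_r,x_z,x_t)=\mathbf e\cdot\Phi\mathbf e$ in the frame $(\hat{\mathbf k}_\perp,\hat{\mathbf z},\mathbf e)$. This function is odd in $\mathbf x$ and even in $x_t$. The simplest example, $F_0=x_z/|\mathbf x|^3$, is a frequency shift proportional to the axial electric field. Define

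$$
a_r=4v_\perp^2,\quad a_z=v_\parallel^2-v_\perp^2,\quad F_0(\sqrt{a_r}\cos\vartheta,\sqrt{a_z}\sin\vartheta,0)=\sum_{l\ \mathrm{odd}}f_le^{il\vartheta},\quad J=\sum_{l\ \mathrm{odd}}\frac{|f_l|^2}{l^2}. \tag{16}
$$

We assume $J>0$, as it is in the example.

Our second result is the following. *Fix $L$, $d$ and $\Phi$, with $h\ne0$, and let $c\to\infty$. There is a critical coupling*

$$
g_*=\frac{\pi+o(1)}{\sqrt J\,\ln(c/v_\perp)} \tag{17}
$$

*such that, for any core and either sign of $g$, the number of local states at the lower edge is infinite for $|g|>g_*$ and finite for $|g|<g_*$. If $h=0$, the first of these assertions still holds.*

The proof begins by locating the edge. Put $\kappa=c^{-1/2}$, $\mathbf k=\kappa\mathbf p$ and $\lambda=\omega_0^2+\kappa^2s$. Eliminating $\mathbf y$ from Eq. (2) gives $D\mathbf P=0$, where

$$
D=L(\kappa\mathbf p)-\lambda+d^2\mathbf{nn}-\frac{\kappa^2d^2\lambda}{p^2-\kappa^2\lambda}\,\Pi .
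$$

Let $s$ be bounded, let $\mathbf p$ range over a compact set away from the axis, and take $\mathbf e=\hat{\mathbf z}\times\hat{\mathbf p}_\perp$. At $\kappa=0$, the block of $D$ perpendicular to $\mathbf e$ has determinant $-\Delta d^2n_\perp^2\ne0$. The linear term of $L$ annihilates $\mathbf e$, so $D\mathbf e=O(\kappa^2)$. Also $\mathbf e\cdot L_3\mathbf e=0$.

After this block is eliminated, the implicit function theorem gives exactly one root with bounded $s$. It is simple, and

$$
s=s_0(\mathbf p)+\kappa^2s_1(\mathbf p,\kappa),\qquad s_0=-v_\perp^2p_\perp^2-v_\parallel^2p_z^2-\frac{d^2\omega_0^2}{p^2},\qquad\mathbf P=\mathbf e+O(\kappa^2). \tag{18}
$$

The function $s_1$ is smooth, and $s_1(\mathbf p,0)$ equals $\mathbf e\cdot L_4(\mathbf p)\mathbf e$ plus an axially symmetric function. Since $\mathbf y=O(\kappa)$, normalization preserves the estimate for $\mathbf P$.

The maximum of $s_0$ lies on the circle $p_z=0$, $p^2=p_m^2=d\omega_0/v_\perp$. Hence $\omega_1^2\ge\omega_0^2+\kappa^2\max s_0-O(\kappa^4)$. By Eqs. (3) and (4), every edge point then has $p$ bounded away from zero and infinity. The linear term of $L$ has zero expectation on transverse vectors, so the maximizing vector in Eq. (4) has $z$ component $O(\kappa)$. Along any sequence of edge points with $\mathbf p\to\mathbf p_0$, Eqs. (4) and (15) now give

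$$
\limsup\,(\omega_1^2-\omega_0^2)/\kappa^2\le s_0(\mathbf p_0).
$$

All edge points therefore approach the circle, where Eq. (18) applies.

Differentiating Eq. (18) in cylindrical coordinates shows that these points lie within $O(\kappa^2)$ of the circle, and that $a=\mathrm{diag}(a_r,a_z,0)+O(\kappa^2)$. For $h\ne0$ their azimuths approach the maxima of $h\cos6\varphi$. Thus, in the sense of quadratic forms,

$$
a=[1+o(1)]\,\mathrm{diag}(a_r,a_z,\sigma),\qquad\sigma=18|h|p_m^2/c . \tag{19}
$$

These maxima are nondegenerate, hence finite in number, and both (i) and (ii) apply. For $h=0$, Eq. (19) holds as an upper bound with $\sigma=\mathrm{const}/c$, which suffices for (i).

It remains to evaluate Eq. (14) for the diagonal matrix in Eq. (19). By Hardy's inequality, the difference $F-F_0=O(\sigma|\mathbf x|^{-2})$ changes $1/g_c$ by only $O(1)$, so we use $F_0$. Rescale the coordinates to make $a$ the unit matrix. Separating the radial variable, with its sharp Hardy constant $1/4$, leaves a problem on the unit sphere. We parametrize the sphere by $(\cos\vartheta,\sin\vartheta,\sinh\tau)/\cosh\tau$. Then $g>g_c$ precisely when the form

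$$
\int d\tau\Big\langle f_\tau^2+f_\vartheta^2+\frac{f^2}{4\cosh^2\tau}-gGf^2\Big\rangle,\qquad G=F_0(\sqrt{a_r}\cos\vartheta,\sqrt{a_z}\sin\vartheta,\sqrt\sigma\sinh\tau), \tag{20}
$$

takes a negative value. Brackets denote the average over $\vartheta$, and the subscripts $\tau,\vartheta$ denote derivatives.

The function $G$ changes sign under $\vartheta\to\vartheta+\pi$. Let $Y$ be the solution of $-Y_{\vartheta\vartheta}=G$ with zero mean. Put $I(\tau)=\langle Y_\vartheta^2\rangle$ and $T=\frac12\ln(1/\sigma)$. Smoothness and homogeneity of $F_0$ imply

$$
\big|I(\tau)-J\,\mathbf 1_{|\tau|<T}\big|\le\mathrm{const}\;e^{-||\tau|-T|},\qquad\int\langle Y_\tau^2\rangle\,d\tau=O(1). \tag{21}
$$

Take $g>0$ of order $1/T$. For an upper bound on $g_c$ use $f=\bar f(\tau)(1+gY)$. Here $\bar f$ equals $0$ for $\tau<0$, $\sin(\pi\tau/2T)$ for $0<\tau<T$, and $1$ for $\tau>T$. Since $\langle f_\vartheta^2-gGf^2\rangle=-g^2I\bar f^2$, the form (20) equals

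$$
\frac{\pi^2}{8T}-\frac{g^2JT}{2}+O(T^{-2}).
$$

It is negative once $g\sqrt J\,T>\pi/2+o(1)$.

For the lower bound, let $f$ be arbitrary and $\bar f=\langle f\rangle$. We have $\langle Gf\rangle=\langle Y_\vartheta f_\vartheta\rangle$ and $\langle(f-\bar f)^2\rangle\le\langle f_\vartheta^2\rangle$. Completing the square shows that the form (20) is at least

$$
\mathcal E-\frac{g^2}{1-g\max|G|}\int I\bar f^2\,d\tau,\qquad\mathcal E=\int\Big(\bar f_\tau^{\,2}+\frac{\bar f^2}{4\cosh^2\tau}\Big)d\tau .
$$

The Schwarz inequality gives $\bar f(\tau)^2\le\mathrm{const}\,(1+|\tau|)\mathcal E$. The Poincaré inequality on each half of $(-T,T)$ gives

$$
\int_{-T}^T[\bar f-\bar f(0)]^2d\tau\le(2T/\pi)^2\mathcal E .
$$

With Eq. (21), these imply $\int I\bar f^2d\tau\le[1+o(1)]J(2T/\pi)^2\mathcal E$. The form is therefore nonnegative for $g\sqrt J\,T<\pi/2-o(1)$. The two bounds agree, and $2T=\ln(c/v_\perp)+O(1)$. This proves Eq. (17).

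The threshold falls faster in the direct lattice version of the model of Ref. [1]. Let $L=\omega_p^2(\mathbf k)\,1$, with any cubic dispersion law $\omega_p^2=\omega_0^2-v^2k^2+O(k^4)$ obeying Eq. (3). Assume $\Pi\Phi\Pi\not\equiv0$ for every $\mathbf n$. This holds for the zincblende coupling $\Phi_{ij}=\sum_l|\varepsilon_{ijl}|x_l/|\mathbf x|^3$, since $\mathbf e\cdot\Phi\mathbf e\not\equiv0$ unless $\mathbf e$ is a cubic axis. *For large $c$ there are then infinitely many local states whenever*

$$
|g|>\mathrm{const}\,(v/c)^{1/4}. \tag{22}
$$

Indeed, the transverse part of $D$ is now a scalar. Its root has the form given in Eq. (18) with $v_\parallel=v_\perp=v$, so $a\le\mathrm{const}\,(\mathbf{nn}+\kappa^2)$ at an edge point. Choose a transverse polarization with $F\not\equiv0$, and an odd test function $\chi_o$ with $\int F\chi_o\ne0$. Let $\chi_e=\theta(|\Pi\mathbf x|)\,\theta(\kappa|\mathbf n\cdot\mathbf x|)$, where $\theta$ is a smooth cutoff chosen so that $\chi_e=1$ on the support of $\chi_o$. Then $\mathcal T[\chi_e]=O(\kappa)$. Optimizing Eq. (14) over linear combinations of $\chi_e$ and $\chi_o$, and using parity, we find

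$$
g_c\le\frac{\sqrt{\mathcal T[\chi_e]\,\mathcal T[\chi_o]}}{|\int F\chi_o\,d^3x|}=O(\kappa^{1/2}).
$$

The constant is uniform in $\mathbf n$ by compactness, and (i) gives Eq. (22). In an exactly isotropic host $a=\beta\,\mathbf{nn}$. The function $\chi_e$ can then be stretched without limit, so $g_c=0$ at finite $c$.

The vanishing of these thresholds is an effect of retardation. If one sets $c=\infty$ from the start, $H_0$ is replaced by $L+d^2\mathbf{nn}$ and the edge moves to $\omega_0^2$. The two lower branches lie below $\omega_0^2-\mu k^2$, and the third lies above $\omega_2^2$. The lattice Hardy inequality [17] reads $\sum w^2|\mathbf P|^2\le\mathrm{const}\int k^2|\hat{\mathbf P}|^2d^3k$.

Hence there is a $g_0>0$ with the following property. For any perturbation bounded by $g_0w^2$ and any $\lambda\in(\omega_0^2,\lambda_*)$, the form $H-\lambda$ is negative on the range of $Q_-$ and positive on that of $Q_+$. Then $\mathrm{Re}\langle\psi_+-\psi_-,(H-\lambda)\psi\rangle>0$ for $\psi\neq0$, so $\lambda$ is not an eigenvalue. A sufficiently weak inverse-square potential thus binds nothing in this interval without retardation, but binds infinitely many states for every sufficiently large finite $c$.

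These results concern the harmonic, lossless model (1), (5). As discussed in Ref. [1], relaxation obscures levels whose distance from the edge is less than the linewidth. This is a severe restriction for the strain series, whose binding energies are of order $(v/c)^2$, like that of the original local polariton. The decrease in Eq. (17) is slow, and at finite $c$ the threshold of a generic hexagonal lattice remains positive. Equation (17) is the threshold for the infinite series; a first level may appear at weaker coupling.

In summary, the static field of a single impurity turns the local polariton into an infinite series of states. In an isotropic host any nonzero strain potential suffices, and the accumulation law is independent of the core and of the sign of the misfit. For a charged impurity the series persists in anisotropic lattices, and in the hexagonal and cubic families considered here its threshold tends to zero with $v/c$.
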